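\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}[lemma]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\Fc}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\xr}{{\rm x}}
\newcommand{\vr}{{\rm v}}
\newcommand{\hf}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\def\proof{\noindent{\bf Proof. }}
\def\endproof{\hbox{ }\hfill$\Box$\medskip}

\title{Existence of perfect hedges for path-dependent options with price impact}
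\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard and Tan proved that a smooth path-dependent option can be perfectly hedged under permanent price impact, provided that a dual volatility control problem has a solution for every initial condition. They left the general existence question open. We prove existence without any concavity assumption, when the exogenous volatility is non-degenerate and a time change of size $s$ moves the data by $o(\sqrt s)$. An example shows that $O(\sqrt s)$ is not enough. We also give a new construction of the hedge, which needs only Lipschitz data and works for several assets. In particular, Asian, lookback and discretely monitored options can be exactly replicated under path-dependent volatility and cross-impact, with no face-lift of the payoff.
\end{abstract}

\section{Introduction and notations}

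In the model of permanent price impact developed in \cite{AL,Lo,BLZ1,BLZ2}, the price $X$, the number of shares $Y$ held by a large trader, and the book value $V$ of the portfolio evolve as
\begin{equation}\label{eq:model}
\begin{aligned}
X&=x_0+\int_0^\cdot\big(\sigma_t(X)+f_t(X)a_t\big)dW_t,\qquad Y=y_0+\int_0^\cdot a_t\,dW_t-B,\\
V&=v_0+\int_0^\cdot Y_t\cdot dX_t+\frac12\int_0^\cdot\tr\big(a_t^\top f_t(X)a_t\big)dt .
\end{aligned}
\end{equation}
Here $\sigma$ is the volatility in the absence of trading and $f$ is the impact coefficient. Following \cite{BT}, the dynamics are written under a martingale measure, and $B$ is only required to have finite variation. The papers just cited have one asset; \eqref{eq:model} is the matrix form of their equations. Hedging a covered option with payoff $\Phi$ means finding $(v_0,y_0,a,B)$ such that $V_T=\Phi(X)$. This is a coupled second order forward-backward equation, since the strategy changes the volatility of the process on which the payoff is written.

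In the Markovian case with one asset, Bouchard, Loeper, Soner and Zhou \cite{BLSZ} identified the super-hedging price with
\begin{equation}\label{eq:dualintro}
\vr=\sup_\alpha\E\Big[\Phi(X^\alpha)-\int_0^T\frac{(\alpha_t-\sigma_t(X^\alpha))^2}{2f_t(X^\alpha)}dt\Big],\qquad X^\alpha=x_0+\int_0^\cdot\alpha_t\,dW_t .
\end{equation}
They replicate the face-lifted payoff when it is smooth and its second derivative stays away from $1/f$. Bouchard and Tan \cite{BT} treated Fr\'echet differentiable path-dependent data. Their main theorem builds a perfect hedge from a solution of \eqref{eq:dualintro}, under the hypothesis that \eqref{eq:dualintro} has a solution for every initial time and path. They verify this hypothesis when the problem is concave, and when the value function itself satisfies a strict semi-concavity bound, which they obtain from the estimates of \cite{BLSZ} in essentially Markovian situations. The general case is left open in \cite{BT}. The difficulty is that the cost is only linear in the quadratic variation, so that a maximizing sequence could develop jumps and classical results such as \cite{HL} do not apply.

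The purpose of this paper is to remove this hypothesis, together with the smoothness of the data and the restriction to one asset. We prove the following.
\begin{enumerate}[(1)]
\item The dual problem has a solution under explicit conditions on the data, none of which involves concavity in the path (Theorem \ref{thm:dual}).
\item In the abstract model of \cite{BT}, a dual optimizer for one initial condition is enough to obtain a perfect hedge, and the data need only be Lipschitz (Theorem \ref{thm:abstract}).
\item In the model \eqref{eq:model}, with any number of assets, a perfect hedge exists for every Lipschitz payoff as soon as $\sigma$ and $f$ are Lipschitz and uniformly non-degenerate, and a time change of size $s$ moves the data by $o(\sqrt s)$ (Theorem \ref{thm:linear}).
\item Dual existence fails if $o(\sqrt s)$ is weakened to $O(\sqrt s)$, even with $\sigma=f=1$ and under all the regularity assumptions of \cite{BT} (Proposition \ref{prop:counter}).
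\end{enumerate}
We also show that, with one asset, no regular super-hedge costs less than $\vr$ (Proposition \ref{prop:min}). This was known in the Markovian case \cite{BLSZ}.

The reason for existence is the cross term $\sigma\alpha/f$ in \eqref{eq:dualintro}. Spreading a burst of quadratic variation over an additional time $s$ earns an amount of order $\sqrt s$, while taking this time from the rest of the path costs $o(\sqrt s)$. The use of reparametrizations to compensate for slow growth comes from the deterministic calculus of variations, see Clarke \cite{Cl} and Cellina and Ferriero \cite{CF}. Here the reparametrization has to be adapted and still end exactly at maturity, and the optimal volatility is in general unbounded.

To construct the hedge, we borrow three ideas from \cite{BT}: the choice of an extremal optimizer, the variation of the volatility, and the definition of $B$ as a dual predictable projection. We replace their dynamic programming and functional It\^o calculus by a Girsanov variation in the manner of Bismut \cite{Bi}, and their Fr\'echet derivatives by the Hahn--Banach theorem. See \cite{CL} for a related calculus of variations on laws of semimartingales.

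Let us finally mention that, for constant coefficients and a European payoff, \eqref{eq:dualintro} is closely related to the martingale Benamou--Brenier problem \cite{BBHK,Lo}. Itkin and S\'anchez-Betancourt \cite{IS} recently replicated monotone convex Lipschitz European payoffs by PDE methods, in a different model with execution costs and cash settlement.

\medskip
\noindent{\bf Notations.} (i) Let $\Omega:=C([0,T];\R^d)$, with the uniform norm $\|\cdot\|$. A Borel map $\varphi$ on $[0,T]\times\Omega$ is non-anticipative if $\varphi_t(\xr)=\varphi_t(\xr_{\cdot\wedge t})$. For matrices, $z:z':=\tr(z^\top z')$ and $|z|^2:=z:z$. We write $\Sp$ for the set of symmetric positive semi-definite $d\times d$ matrices. Filtrations satisfy the usual conditions, and the constant $C$ may change from line to line.

(ii) We fix $p\ge1$ and dates $0=t_0<\dots<t_m=T$, to be thought of as monitoring dates. Let $\Lambda$ be the set of absolutely continuous bijections $\theta$ of $[0,T]$ such that $\dot\theta\ge1/2$ a.e.\ and $\theta(t_i)=t_i$ for all $i$. We set
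$$
[\theta]:=\int_0^T|\dot\theta(t)-1|dt\ \ge\ \sup_t|\theta(t)-t|,\qquad \xr^\theta:=\xr\circ\theta^{-1}.
$$
Given a non-decreasing $\rho:\R_+\to\R_+$, a functional $\Phi$, or a non-anticipative map $\varphi$, is called \emph{$\rho$-regular} if, for all $(t,\xr,\theta)\in[0,T]\times\Omega\times\Lambda$,
$$
|\Phi(\xr^\theta)-\Phi(\xr)|\le\rho([\theta])(1+\|\xr\|^p),\quad\mbox{resp.}\quad
|\varphi_{\theta(t)}(\xr^\theta)-\varphi_t(\xr)|\le\rho([\theta])(1+\|\xr\|^p).
$$

\section{Dual attainment and perfect hedging}

We describe two hedging problems, then a dual problem that covers both, and finally state our results. The payoff $\Phi:\Omega\to\R$ and the initial price $x_0\in\R^d$ are fixed.

\subsection{The hedging problems}

In the \emph{linear model}, $\sigma$ and $f$ are non-anticipative maps with values in $\R^{d\times d}$, and $f$ is symmetric positive definite.

\begin{definition}\label{def:linear}
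A perfect hedge in the linear model consists of a filtered probability space with a $d$-dimensional Brownian motion $W$, constants $(v_0,y_0)$ and predictable processes $(a,B,X,Y,V)$, such that $\E\int_0^T|a_t|^2dt<\infty$, $B$ has finite variation, \eqref{eq:model} holds, and $V_T=\Phi(X)$ a.s.
\end{definition}

\begin{assumption}\label{ass:linear}
The maps $\sigma,\sigma^{-1},f,f^{-1}$ are bounded. The maps $\Phi,\sigma_t,f_t$ are Lipschitz on $\Omega$, uniformly in $t$. Moreover $\Phi,\sigma,f$ are $\rho$-regular for some $\rho$ with $\liminf_{s\downarrow0}\rho(s)/\sqrt s=0$.
\end{assumption}

\begin{example}\label{ex:payoffs}
Let $g$ satisfy $|g(t,y)-g(t',y')|\le C(|y-y'|+(1+|y|)|t-t'|)$. With componentwise extrema, set
$$
S_t(\xr):=\Big(t,\ \xr_t,\ (\xr_{t\wedge t_i})_{i\le m},\ \max_{s\le t}\xr_s,\ \min_{s\le t}\xr_s,\ \int_0^tg(s,\xr_s)ds\Big).
$$
When $(t,\xr)$ is replaced by $(\theta(t),\xr^\theta)$, only the first and last components change, and the last becomes $\int_0^tg(\theta(s),\xr_s)\dot\theta(s)ds$. Hence $S$ is Lipschitz in $\xr$ and $\rho$-regular with $\rho(s)=Cs$. So Assumption \ref{ass:linear} holds if $\Phi$ is a Lipschitz function of $S_T$, and $\sigma,f$ are Lipschitz functions of $S_t$ which are bounded with bounded inverses. This includes calls and puts of any notional, on baskets, averages, extrema or discrete fixings. One may also let $\sigma$ and $f$ be only H\"older in $t$, with exponent greater than $1/2$.
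\end{example}

The \emph{abstract model} is the one of \cite{BT}. Here $d=1$, and the volatility $\bar\sigma_t(\xr,\gamma)$ and the drift $F_t(\xr,\gamma)$ of the book value are given non-anticipative maps with values in $\R\cup\{\infty\}$. They depend on the gamma $\gamma\in\R\cup\{-\infty\}$ of the portfolio.

\begin{definition}[\cite{BT}]\label{def:abstract}
A perfect hedge in the abstract model consists of a probability $\P$ on $\Omega$, constants $(v_0,y_0)$ and predictable processes $(Y,V,B,\gamma)$ with the following properties. The canonical process $X$ is a square-integrable martingale starting from $x_0$, with $d\langle X\rangle_t=\bar\sigma_t^2(X,\gamma_t)dt$. The process $B$ has finite variation, $\int_0^T\gamma_t^2d\langle X\rangle_t<\infty$, and, $\P$-a.s.,
$$
Y=y_0+\int_0^\cdot\gamma_tdX_t-B,\qquad V=v_0+\int_0^\cdot F_t(X,\gamma_t)dt+\int_0^\cdot Y_tdX_t,\qquad V_T=\Phi(X).
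$$
\end{definition}
The value $\gamma=-\infty$ corresponds to zero volatility, and is not seen by integrals with respect to $X$. We keep the structure condition of \cite{BT}.

\begin{assumption}\label{ass:abstract}
There is a non-anticipative map $G_t(\xr,a)$, continuous in $a\in[0,\infty)$ and differentiable in $a>0$, with $|\partial_aG|\le C(1+a^2)$, such that the following holds. Set $\Gamma_t(\xr,a):=\partial_aG_t(\xr,a)/a$ for $a>0$, and $\Gamma_t(\xr,0):=-\infty$. Then
$$
\bar\sigma_t(\xr,\Gamma_t(\xr,a))=a\quad\mbox{and}\quad F_t(\xr,\Gamma_t(\xr,a))=G_t(\xr,a),\qquad a\ge0,
$$
and, for $a>0$, no other $\gamma$ satisfies $\bar\sigma_t(\xr,\gamma)=a$.
\end{assumption}

\subsection{The dual problem}

A \emph{control} is a continuous square-integrable $\R^d$-valued martingale $X$, on some filtered probability space, such that $X_0=x_0$ and $d\langle X\rangle_t=q_tdt$ for a predictable $\Sp$-valued process $q$. Given a non-anticipative cost $L_t(\xr,q)$, $q\in\Sp$, we set
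\begin{equation}\label{eq:dual}
J(X):=\E\Big[\Phi(X)-\int_0^TL_t(X,q_t)dt\Big],\qquad \vr:=\sup_XJ(X).
\end{equation}
By \cite{Ka}, $\langle X\rangle$ is a Borel functional of the path which does not depend on the martingale law. Hence $J(X)$ depends only on the law of $X$.

In the abstract model we take $L_t(\xr,q):=G_t(\xr,\sqrt q)$. In the linear model we take, omitting $(t,\xr)$,
\begin{equation}\label{eq:Llinear}
L(q):=\tfrac12\tr(f^{-1}q)-N(q)+\tfrac12\tr(c\sigma),\qquad c:=\sigma^\top f^{-1},\quad N(q):=\tr\big[(cqc^\top)^{1/2}\big].
\end{equation}
For $d=1$ and $\sigma>0$, this is the cost in \eqref{eq:dualintro}. We shall use the following conditions.
\begin{enumerate}[\rm (A1)]
\item $|\Phi(\xr)-\Phi(\xr')|\le C\|\xr-\xr'\|$ and $|L_t(\xr,q)-L_t(\xr',q)|\le C(1+\tr q)\|\xr-\xr'\|$.
\item $L$ is continuous in $q$, and $C^{-1}\tr q-C\le L_t(\xr,q)\le C(1+\tr q)$.
\item $L$ is convex in $q$, and $r\mapsto L_t(\xr,rq)$ is differentiable on $(0,\infty)$.
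\end{enumerate}
Under (A1)--(A2), $\vr$ is finite by Doob's inequality. Under (A3), we define
$$
H_t(\xr,q):=\frac{d}{dr}L_t(\xr,rq)\Big|_{r=1}-L_t(\xr,q),\qquad \hf(K):=\inf\{H_t(\xr,q):t\le T,\ \xr\in\Omega,\ \tr q\ge K\}.
$$
\begin{enumerate}[\rm (A1)]\setcounter{enumi}{3}
\item For some $\rho$, the functional $\Phi$ and all the maps $L(\cdot,q)/(1+\tr q)$, $q\in\Sp$, are $\rho$-regular, and
$$\limsup_{K\to\infty}\frac{\hf(K)}{1+K\rho(1/K)}=\infty .$$
\end{enumerate}

\begin{remark}
In the abstract model, (A3) says that $\Gamma$ is non-decreasing in $a$, that is, the volatility increases with the gamma. Moreover $H=\frac12\bar\sigma^2\gamma-F$ is the nonlinear term of the pricing equation. For $\rho(s)=Cs$, the limit in (A4) only asks that this term tend to infinity with the volatility, uniformly in $(t,\xr)$.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:dual}
Under {\rm (A1)--(A4)}, the dual problem \eqref{eq:dual} has an optimal control. Moreover, every optimal control satisfies, for all large $K$,
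\begin{equation}\label{eq:tail}
\E\Big[1\wedge\int_0^T\tr q_t\,\1_{\{\tr q_t>2K\}}dt\Big]\le C\,\frac{1+K\rho(1/K)}{\hf(K)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:abstract}
Let Assumption \ref{ass:abstract} and {\rm (A1)--(A2)} hold. Suppose that {\rm (A3)--(A4)} hold, or more generally that \eqref{eq:dual} has an optimal control. Then there is a perfect hedge in the sense of Definition \ref{def:abstract}, with $v_0=\vr$. The process $X$ is an optimal control, and $\gamma=\Gamma(X,\sqrt q)$.
\end{theorem}

\begin{theorem}\label{thm:linear}
Let $d\ge1$ and let Assumption \ref{ass:linear} hold. Then the dual problem with cost \eqref{eq:Llinear} has an optimal control, and there is a perfect hedge in the sense of Definition \ref{def:linear}, with $v_0=\vr$.
\end{theorem}

In both hedging theorems, $\int_0^\cdot Y\cdot dX$ is a martingale and the total variation of $B$ has finite moments of all orders. We do not claim that the hedge is unique.

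\begin{remark}[Comparison with \cite{BT}]
The differentiability and growth conditions {\rm (H1)--(H3)} of \cite{BT} imply (A1)--(A2). Hence Theorem \ref{thm:abstract} gives the existence of a hedge under weaker hypotheses than the main theorem of \cite{BT}, and it does not use their continuity condition {\rm (H4)}.

Suppose now that their regularity assumptions hold, and that (A3)--(A4) hold on c\`adl\`ag paths. Theorem \ref{thm:dual} can then be applied on $[t,T]$ with any frozen past, since a time change of $[t,T]$ extends by the identity. Their existence hypothesis is thus satisfied, and so all their conclusions hold, including the $C^{0,1}$-regularity of the value function.
\end{remark}

\section{Existence for the dual control problem}

We first reduce the problem to controls with bounded moments. We then show that the quadratic variation of a nearly optimal control cannot concentrate in time, which provides the missing compactness.

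\subsection{Moment estimates}

\begin{lemma}\label{lem:tame}
Under {\rm (A1)--(A2)}, there is $b>0$ such that every control $X$ admits a stopping time $\tau\le T$ with
$$
J(X_{\cdot\wedge\tau})\ge J(X)+\P[\tau<T]\quad\mbox{and}\quad\E\big[(\tr\langle X\rangle_\tau)^n\big]\le n!\,b^n,\quad n\ge1 .
$$
\end{lemma}
\proof
Let $C$ be the constant in (A1)--(A2). Choose $b$ such that $u/C-2CT-2C\sqrt u\ge1$ for all $u\ge b$. Let $U$ be the c\`adl\`ag version of $U_t:=\E[\int_t^T\tr q_sds|\Fc_t]$, and let $\tau:=\inf\{t:U_t\ge b\}\wedge T$. Doob's inequality gives $\E[\|X-X_{\cdot\wedge\tau}\|\,|\Fc_\tau]\le2\sqrt{U_\tau}$. The running costs of $X$ and $X_{\cdot\wedge\tau}$ agree before $\tau$, and $U_\tau\ge b$ on $\{\tau<T\}$. Therefore
$$
J(X_{\cdot\wedge\tau})-J(X)\ge\E\big[\1_{\{\tau<T\}}\big(U_\tau/C-2CT-2C\sqrt{U_\tau}\big)\big]\ge\P[\tau<T].
$$
The continuous increasing process $A:=\tr\langle X\rangle_{\cdot\wedge\tau}$ satisfies $\E[A_T-A_\nu|\Fc_\nu]\le U_\nu\1_{\{\nu<\tau\}}\le b$ for every stopping time $\nu$. From $(A_T-A_\nu)^n=n\int_\nu^T(A_T-A_t)^{n-1}dA_t$, we get by induction that $\E[(A_T-A_\nu)^n|\Fc_\nu]\le n!\,b^n$.
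\endproof

We call a control \emph{tame} if $\E[(\tr\langle X\rangle_T)^n]\le n!\,b^n$ for all $n$. By the lemma, every optimal control is tame, and there is a maximizing sequence of tame controls. By the Burkholder--Davis--Gundy inequality, each moment of $\|X\|$ is bounded uniformly over tame controls.

\subsection{An adapted time change}

\begin{proposition}\label{prop:time}
Under {\rm (A1)--(A4)}, there is $C>0$ such that, for every tame control $X$ and every $K\ge2/\min_i(t_i-t_{i-1})$ with $\hf(K)>0$,
$$
\hf(K)\,\E\Big[1\wedge\int_0^T\tr q_t\,\1_{\{\tr q_t>2K\}}dt\Big]\le C\Big(1+K\rho(1/K)+K\big(\vr-J(X)\big)\Big).
$$
\end{proposition}
\proof
Since $u\mapsto1\wedge u$ is subadditive, it is enough to prove the bound with $[0,T]$ replaced by one interval $[t_{i-1},t_i]$.

\emph{Step 1: the new clock.} Fix $0<\kappa<(t_i-t_{i-1})/2$, and set
$$
I:=[t_{i-1},t_i-\kappa],\qquad\eps:=\frac1{2K},\qquad\eta:=\frac{\eps}{|I|}\le\frac12,\qquad
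R_t:=1\wedge\int_{[0,t]\cap I}\tr q_s\,\1_{\{\tr q_s>2K\}}ds .
$$
The process $R$ has density $r_t=\tr q_t\,\1_{\{t\in I,\ \tr q_t>2K,\ R_t<1\}}$, and $R_T=R_{t_i-\kappa}$. Define the predictable process
$$
w_t:=\begin{cases}1-\eta+\eps r_t&\mbox{if }t\in I,\\ 1+\eps(1-R_T)/\kappa&\mbox{if }t\in(t_i-\kappa,t_i],\\ 1&\mbox{otherwise,}\end{cases}
\qquad\mbox{and}\qquad\theta:=\int_0^\cdot w_tdt .
$$
In words, we save the time $\eps$ uniformly over $I$, spend it where $\tr q$ is large, and spend what is left just before $t_i$. We have $\int_{t_{i-1}}^{t_i}(w_t-1)dt=-\eps+\eps R_T+\eps(1-R_T)=0$. Hence $\theta\in\Lambda$, and $[\theta]\le2\eps=1/K$.

Each $\theta^{-1}(s)$ is a bounded stopping time. By optional sampling, $X^\theta$ is a control for the filtration $(\Fc_{\theta^{-1}(s)})_{s\le T}$. The density of its quadratic variation at time $\theta(t)$ is $q_t/w_t$. Set $\psi_t(u):=uL_t(X,q_t/u)$ for $u>0$. A change of variables and (A4) give
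\begin{align*}
J(X^\theta)&=\E\Big[\Phi(X^\theta)-\int_0^TL_{\theta(t)}(X^\theta,q_t/w_t)w_tdt\Big]\\
&\ge\E\Big[\Phi(X)-\int_0^T\psi_t(w_t)dt\Big]-\rho(1/K)\,\E\big[(1+\|X\|^p)(1+T+\tr\langle X\rangle_T)\big].
\end{align*}
Since $X$ is tame, it follows that
\begin{equation}\label{eq:Jtheta}
\vr\ge J(X)-\E\int_0^T\big(\psi_t(w_t)-\psi_t(1)\big)dt-C\rho(1/K).
\end{equation}

\emph{Step 2: the gain.} We have $\psi_t'(u)=-H_t(X,q_t/u)$. By convexity and (A2),
$$
-C\le-L_t(\xr,0)\le H_t(\xr,q)\le L_t(\xr,2q)-2L_t(\xr,q)\le C(1+\tr q).
$$
For $t\in I$, the upper bound yields $\psi_t(1-\eta)-\psi_t(1)\le C\eta(1+\tr q_t)$. If $r_t>0$, then $\eps\tr q_t>1$. Every $u\in[1-\eta,w_t]$ then satisfies $u\le2\eps\tr q_t$, that is, $\tr(q_t/u)\ge K$. Hence
$$
\psi_t(w_t)-\psi_t(1-\eta)\le-\eps r_t\hf(K),\qquad t\in I .
$$
For $t\in(t_i-\kappa,t_i]$ we have $w_t\ge1$, and the lower bound on $H$ yields $\psi_t(w_t)-\psi_t(1)\le C(w_t-1)\le C\eps/\kappa$. Adding up, and using $\eta\le2\eps/(t_i-t_{i-1})$,
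$$
\E\int_0^T\big(\psi_t(w_t)-\psi_t(1)\big)dt\le C\eps-\eps\hf(K)\E[R_T],
$$
where $C$ does not depend on $\kappa$. We insert this in \eqref{eq:Jtheta}, multiply by $2K$, and let $\kappa\downarrow0$.
\endproof

\subsection{Proof of Theorem \ref{thm:dual}}

The function $\hf$ is non-decreasing, and tends to infinity by (A4). So \eqref{eq:tail} follows from Proposition \ref{prop:time}, and only existence remains to be proved.

Let $(X^n)_n$ be a maximizing sequence of tame controls. Set $Q^n:=\langle X^n\rangle$ and $R^n_K:=\int_0^T\tr q^n_t\1_{\{\tr q^n_t>K\}}dt$. Since $R^n_K$ is non-increasing in $K$, Proposition \ref{prop:time} and (A4) imply
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_{n\to\infty}\E[1\wedge R^n_K]=0 .
\end{equation}
We have $|Q^n_t-Q^n_s|\le K|t-s|+R^n_K$, so $(Q^n)_n$ is tight for the uniform topology. A sequence of continuous martingales with a fixed starting point and $C$-tight brackets is tight \cite[Theorem VI.4.13]{JS}. Also $R^n_K\le\tr Q^n_T$. Passing to a subsequence and using Skorokhod's representation, we can therefore assume that, a.s.,
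$$
(X^n,Q^n)\to(X,Q)\ \mbox{ uniformly},\qquad R^n_K\to R_K\ \mbox{ for all }K\in\mathbb N .
$$
The sequence $(R_K)_K$ is non-increasing, so \eqref{eq:UI} gives $R_K\to0$ a.s. Thus, for almost every $\omega$, the functions $t\mapsto q^n_t(\omega)$ are uniformly integrable on $[0,T]$. By the Dunford--Pettis theorem and the convergence of $Q^n$, we obtain that, a.s., $Q=\int_0^\cdot q_tdt$ and $q^n\to q$ weakly in $L^1([0,T])$.

The moments of $\|X^n\|$ and $\tr Q^n_T$ are bounded. Hence the martingale properties of $X^n$ and $X^n(X^n)^\top-Q^n$ pass to the limit. So $X$ is a control in the filtration generated by $(X,Q)$, with $\langle X\rangle=Q$, and $\E[\Phi(X^n)]\to\E[\Phi(X)]$. By (A1),
$$
\int_0^TL_t(X^n,q^n_t)dt\ge\int_0^TL_t(X,q^n_t)dt-C\|X^n-X\|(T+\tr Q^n_T).
$$
For fixed $\omega$, the map $q'\mapsto\int_0^TL_t(X,q'_t)dt$ is convex and continuous on $L^1([0,T];\Sp)$, hence weakly lower semicontinuous. As $L$ is bounded from below, Fatou's lemma gives $J(X)\ge\limsup_nJ(X^n)=\vr$.
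\endproof

\section{Proofs of Theorems \ref{thm:abstract} and \ref{thm:linear}}

Throughout this section, (A1)--(A2) are in force. We say that a continuous martingale $M$ has the \emph{representation property} if every $\xi\in L^2(\Fc_T)$ can be written as $\E[\xi]+\int_0^T\zeta_t\cdot dM_t$, where the integral is a square-integrable martingale.

\subsection{First order conditions}

The first lemma is \cite[Lemma 4.1]{BT}. We recall its proof, which is valid in any dimension.

\begin{lemma}\label{lem:extremal}
If \eqref{eq:dual} has an optimal control, there is a probability $\widehat\P$ on $\Omega$ under which the canonical process is an optimal control and has the representation property in its augmented filtration.
\end{lemma}
\proof
The set of martingale laws on $\Omega$ starting from $x_0$ is defined by countably many moment conditions. Each of its elements is a mixture $\int\Q\,\mu(d\Q)$ of its extreme points \cite{JY,WW}, and these extreme points have the representation property \cite[Chapter XI]{Ja}. Decompose the law of an optimal control in this way. Then $\mu$-a.e.\ $\Q$ is the law of a control, and $\vr=\int J(\Q)\mu(d\Q)$. Since $J\le\vr$, $\mu$-a.e.\ $\Q$ is optimal.
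\endproof

The next result will be applied to both models. Let $M$ be a continuous $\R^k$-valued martingale with the representation property. Assume that $d\langle M\rangle_t=\Pi_tdt$, where $\Pi$ is predictable and takes values in the orthogonal projections of $\R^k$. Let $\alpha=\alpha\Pi$ be a predictable $\R^{d\times k}$-valued process such that $X=x_0+\int_0^\cdot\alpha_tdM_t$ is an optimal control. Let $\bar G_t(\xr,z)$, $z\in\R^{d\times k}$, be a Borel map such that:
\begin{enumerate}[\rm (a)]
\item $\bar G_t(\xr,z)\ge L_t(\xr,zz^\top)$, with equality at $(\xr,z)=(X,\alpha_t)$;
\item $|\bar G_t(\xr,z)-\bar G_t(\xr',z')|\le C(1+|z|^2+|z'|^2)(\|\xr-\xr'\|+|z-z'|)$;
\item there is a predictable process $\beta=\beta\Pi$ such that $\frac{d}{d\eps}\bar G_t(X,\alpha_t+\eps z)|_{\eps=0}=\beta_t:z$ whenever $z=z\Pi_t$.
\end{enumerate}

\begin{proposition}\label{prop:key}
In this setting, $\int_0^T|\beta_t|^2dt$ has finite moments of all orders. There are $y_0\in\R^d$ and a predictable process $B$, whose total variation has finite moments of all orders, such that $Y:=y_0+\int_0^\cdot\beta_tdM_t-B$ satisfies
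\begin{equation}\label{eq:key}
\Phi(X)=\vr+\int_0^T\bar G_t(X,\alpha_t)dt+\int_0^TY_t\cdot dX_t\quad\mbox{a.s.}
\end{equation}
\end{proposition}
\proof
The control $X$ is tame, so $\xi:=\Phi(X)-\int_0^T\bar G_t(X,\alpha_t)dt$ has finite moments of all orders. By (a), $\E[\xi]=\vr$. Write $\xi=\vr+\int_0^T\zeta_t\cdot dM_t$ with $\zeta=\Pi\zeta$. Note also that $|\beta|\le C(1+|\alpha|^2)$, by (b) and (c).

\emph{Step 1: a joint variation of the measure and of the volatility.} Let $h=\Pi h$ and $\delta=\delta\Pi$ be bounded predictable processes, with values in $\R^k$ and $\R^{d\times k}$. Set
$$
Z^{h,\delta}:=\int_0^\cdot\delta_tdM_t-\int_0^\cdot\alpha_th_tdt,\qquad
\ell(h,\delta):=\E\int_0^T(\zeta_t\cdot h_t-\beta_t:\delta_t)dt .
$$
For $\eps\in(0,1)$, let $D^\eps$ be the terminal value of the stochastic exponential of $\eps\int_0^\cdot h_t\cdot dM_t$. By Girsanov's theorem,
$$
X^\eps:=x_0+\int_0^\cdot(\alpha_t+\eps\delta_t)(dM_t-\eps h_tdt)=X+\eps Z^{h,\delta}-\eps^2\int_0^\cdot\delta_th_tdt
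$$
is a local martingale under $D^\eps\cdot\P$, with $q^\eps=(\alpha+\eps\delta)(\alpha+\eps\delta)^\top$. It is a control, since $D^\eps$ and $\int_0^T|\alpha_t|^2dt$ are square-integrable. By (a), (b) and (A1),
\begin{align*}
\vr&\ge\E\Big[D^\eps\Big(\Phi(X^\eps)-\int_0^T\bar G_t(X^\eps,\alpha_t+\eps\delta_t)dt\Big)\Big]\\
&\ge\E\Big[D^\eps\Big(\xi-\int_0^T\big(\bar G_t(X,\alpha_t+\eps\delta_t)-\bar G_t(X,\alpha_t)\big)dt-\Xi^\eps\|X^\eps-X\|\Big)\Big],
\end{align*}
where $\Xi^\eps:=C(1+\int_0^T|\alpha_t+\eps\delta_t|^2dt)$ and $C$ does not depend on $(h,\delta)$. We subtract $\vr=\E[\xi]$, divide by $\eps$ and let $\eps\downarrow0$. We have $(D^\eps-1)/\eps\to\int_0^Th_t\cdot dM_t$ in $L^2$. By (b), the difference quotients of $\bar G$ are dominated by a multiple of $1+|\alpha|^2$. Using (c), we obtain
\begin{equation}\label{eq:HB}
\ell(h,\delta)\le\E\big[\Xi^0\|Z^{h,\delta}\|\big].
\end{equation}

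\emph{Step 2: the process $B$.} Both $\ell$ and $Z$ are linear in $(h,\delta)$. By \eqref{eq:HB}, the map $Z^{h,\delta}\mapsto-\ell(h,\delta)$ is a well-defined linear form of norm at most one on a subspace of the Bochner space $L^1(\Xi^0\cdot\P;\Omega)$. We extend it to the whole space by the Hahn--Banach theorem. For a separable Banach space $E$ and a finite measure $\mu$, the dual of $L^1(\mu;E)$ is the space of essentially bounded weak$^*$-measurable maps into $E^*$, see \cite[Section 1.5]{CM}. Hence there is a random $\R^d$-valued measure $\lambda$ on $[0,T]$, with total variation at most $\Xi^0$, such that
$$
-\ell(h,\delta)=\E\int_{[0,T]}Z^{h,\delta}_t\cdot\lambda(dt)\quad\mbox{for all }(h,\delta).
$$
Let $B$ be the dual predictable projection of $t\mapsto\lambda((0,t])$. Dual projections of increasing processes are bounded in $L^n$ for every $n\ge1$ \cite[Chapter VI]{DM}, so the variation of $B$ has finite moments of all orders. Since $Z^{h,\delta}$ is predictable and vanishes at $0$,
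\begin{equation}\label{eq:ellB}
-\ell(h,\delta)=\E\int_0^TZ^{h,\delta}_t\cdot dB_t .
\end{equation}

\emph{Step 3: identification.} Write $B_T=y_0+\int_0^T\beta'_tdM_t$ with $\beta'=\beta'\Pi$. For $h=0$, the process $Z^{0,\delta}$ is a martingale. As $B$ is adapted, \eqref{eq:ellB} reads
$$
\E\int_0^T\beta_t:\delta_t\,dt=\E\big[Z^{0,\delta}_T\cdot B_T\big]=\E\int_0^T\beta'_t:\delta_t\,dt .
$$
Thus $\beta=\beta'$, $d\P\times dt$-a.e. This gives the moments of $\int_0^T|\beta_t|^2dt$, and shows that $Y_t=\E[B_T-B_t|\Fc_t]$. For $\delta=0$, \eqref{eq:ellB} and Fubini's theorem give
$$
\E\int_0^T\zeta_t\cdot h_t\,dt=\E\int_0^T(B_T-B_t)\cdot\alpha_th_t\,dt=\E\int_0^T(\alpha_t^\top Y_t)\cdot h_t\,dt .
$$
Thus $\zeta=\alpha^\top Y$, $d\P\times dt$-a.e. So $\int_0^\cdot\zeta_t\cdot dM_t=\int_0^\cdot Y_t\cdot dX_t$, which proves \eqref{eq:key}.
\endproof

Replacing $B$ by its left-continuous version does not affect \eqref{eq:key}. We do so from now on, so that there is no block trade at maturity.

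\subsection{The hedge in the abstract model}

\noindent{\bf Proof of Theorem \ref{thm:abstract}.}
An optimal control exists, by Theorem \ref{thm:dual} or by assumption. We work on $\Omega$ under the measure $\widehat\P$ of Lemma \ref{lem:extremal}. Set
$$
k=1,\qquad\alpha:=\sqrt q,\qquad\Pi:=\1_{\{\alpha>0\}},\qquad M:=\int_0^\cdot\1_{\{\alpha_t>0\}}\alpha_t^{-1}dX_t,\qquad\bar G_t(\xr,z):=G_t(\xr,|z|).
$$
Then $X=x_0+\int_0^\cdot\alpha_tdM_t$, so $M$ has the representation property. Condition (a) is clear, (b) follows from (A1) and the bound on $\partial_aG$, and (c) holds with $\beta=\partial_aG(X,\alpha)\1_{\{\alpha>0\}}$.

Let $\gamma:=\Gamma(X,\alpha)$. Then $\int_0^\cdot\beta\,dM=\int_0^\cdot\gamma\,dX$ and $\int_0^T\gamma^2d\langle X\rangle=\int_0^T\beta^2dt$. By Assumption \ref{ass:abstract}, $\bar\sigma(X,\gamma)=\alpha$ and $F(X,\gamma)=\bar G(X,\alpha)$. Proposition \ref{prop:key} now gives all the requirements of Definition \ref{def:abstract}, with $v_0=\vr$. As usual, the processes can be modified on a null set so as to be predictable for the raw canonical filtration.
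\endproof

\subsection{The hedge in the linear model}

\noindent{\bf Proof of Theorem \ref{thm:linear}.}
\emph{Step 1: dual existence.} In \eqref{eq:Llinear}, $N(q)$ is the sum of the singular values of $cq^{1/2}$. It is continuous, concave, non-decreasing and homogeneous of degree $1/2$ in $q$. It lies between $\sqrt{\tr q}/|c^{-1}|$ and $|c|\sqrt{\tr q}$, and it changes by at most $|c-c'|\sqrt{\tr q}$ when $c$ is replaced by $c'$. Assumption \ref{ass:linear} therefore implies (A1)--(A3), as well as the regularity required in (A4) with a multiple of $\rho$. Moreover,
$$
H(q)=\tfrac12N(q)-\tfrac12\tr(c\sigma),\qquad\mbox{so that}\qquad\hf(K)\ge\sqrt K/C-C .
$$
With $s=1/K$, we have $(1+K\rho(1/K))/\sqrt K=\sqrt s+\rho(s)/\sqrt s$. Hence (A4) holds, and Theorem \ref{thm:dual} applies. Let $\widehat\P$ be given by Lemma \ref{lem:extremal}.

\emph{Step 2: the Brownian motion.} We enlarge $(\Omega,\widehat\P)$ by an independent $d$-dimensional Brownian motion $W'$, and use the filtration generated by $(X,W')$. This pair has the representation property. Indeed, it holds for a product of bounded functionals of $X$ and of $W'$, by integration by parts, and such products are total in $L^2$. Set
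$$
\hat\alpha:=c^{-1}(cqc^\top)^{1/2},\qquad\mbox{so that}\qquad\hat\alpha\hat\alpha^\top=q .
$$
Let $\hat\alpha^+$ be the Moore--Penrose inverse of $\hat\alpha$, and let $\pi:=\hat\alpha^+\hat\alpha$, which is an orthogonal projection. Define
$$
W:=\int_0^\cdot\hat\alpha^+_tdX_t+\int_0^\cdot(I_d-\pi_t)dW'_t,\qquad W^\perp:=\int_0^\cdot\pi_tdW'_t,\qquad M:=(W,W^\perp).
$$
Then $d\langle M\rangle=\Pi\,dt$ with $\Pi={\rm diag}(I_d,\pi)$. In particular, $W$ is a Brownian motion. We also have
$$
X=x_0+\int_0^\cdot\hat\alpha_tdW_t\quad\mbox{and}\quad W'=\int_0^\cdot(I_d-\pi_t)dW_t+W^\perp,
$$
so $M$ has the representation property.

\emph{Step 3: the hedge.} Take $k=2d$ and $\alpha:=(\hat\alpha,0)$. For $z=(z_1,z_2)\in\R^{d\times2d}$, set
\begin{align*}
\bar G(z)&:=\tfrac12\tr\big[(z_1-\sigma)^\top f^{-1}(z_1-\sigma)+z_2^\top f^{-1}z_2\big]\\
&\phantom{:}=\tfrac12\tr(f^{-1}zz^\top)-\tr(cz_1)+\tfrac12\tr(c\sigma).
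\end{align*}
The trace of a matrix is at most the sum of its singular values. Hence $\tr(cz_1)\le N(z_1z_1^\top)\le N(zz^\top)$, with equalities at $z=\alpha$. This proves (a). Condition (b) follows from Assumption \ref{ass:linear}. Condition (c) holds with $\beta=(a,0)$, where $a:=f^{-1}(\hat\alpha-\sigma)$. Finally,
$$
\hat\alpha=\sigma+fa,\qquad\int_0^\cdot\beta\,dM=\int_0^\cdot a\,dW,\qquad\bar G(X,\alpha)=\tfrac12\tr(a^\top fa).
$$
Proposition \ref{prop:key} thus provides a solution of \eqref{eq:model} with $v_0=\vr$ and $V_T=\Phi(X)$.
\endproof

\section{Sharpness of the conditions and minimality of the price}

\subsection{The critical modulus}

In this subsection $d=T=1$ and $x_0=0$, and we write $\alpha:=\sqrt q$. Unless otherwise stated, $\sigma=f=1$, so that the cost is $\frac12(\alpha-1)^2$.

\begin{proposition}\label{prop:counter}
There is a Lipschitz payoff $\Phi$, which is $\rho$-regular with $\rho(s)=C\sqrt s$ and satisfies the conditions {\rm (H1)--(H4)} of \cite{BT}, for which the dual problem has no optimal control.
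\end{proposition}
\proof
Let $\chi:\R\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $[-1,1]$. Let $g$ solve $g''=\chi$ with $g(0)=g'(0)=0$. Set
$$
u(t,y):=(1-\sqrt t)g(y),\qquad\mu:=1-\partial^2_{yy}u,\qquad\phi:=-\partial_tu-\frac1{2\mu}+\frac12,\qquad\Phi(\xr):=\int_0^1\phi(t,\xr_t)dt .
$$
Note that $\max(\sqrt t,1-\chi(y))\le\mu(t,y)\le1$.

\emph{Regularity.} The function $1-\chi$ is non-negative with bounded second derivative, so $|\chi'|\le C\sqrt{1-\chi}$. Hence $|\partial_y\mu|\le C\sqrt\mu$, and
$$
|\partial_y\phi|\le Ct^{-3/4},\qquad|\phi|+t|\partial_t\phi|\le C(1+|y|)t^{-1/2}.
$$
By the first bound and dominated convergence, $\Phi$ is Lipschitz and Fr\'echet differentiable, also on c\`adl\`ag paths, with derivative $\partial_y\phi(t,\xr_t)dt$. This measure has mass at most $C\kappa^{1/4}$ on any interval of length $\kappa$. Since the cost does not depend on the path, (H1)--(H4) of \cite{BT} follow.

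Next, let $\theta\in\Lambda$ and $s:=[\theta]>0$. Then
$$
\Phi(\xr^\theta)-\Phi(\xr)=\int_0^1\big(\phi(\theta(t),\xr_t)\dot\theta(t)-\phi(t,\xr_t)\big)dt .
$$
For $t\le2s$ we have $\theta(t)\le3s$, so these times contribute at most $C(1+\|\xr\|)\sqrt s$. For $t>2s$ we have $\theta(t)\ge t/2$, and the integrand is bounded by $C(1+\|\xr\|)(s^{-1/2}|\dot\theta(t)-1|+st^{-3/2})$. These times also contribute at most $C(1+\|\xr\|)\sqrt s$.

\emph{Non-existence.} For every $a\ge0$,
$$
\phi+\partial_tu+\tfrac12a^2\partial^2_{yy}u-\tfrac12(a-1)^2=-\tfrac\mu2\big(a-1/\mu\big)^2 .
$$
Apply It\^o's formula to $u(\cdot,X)$ on $[\kappa,1]$ and let $\kappa\downarrow0$. Since $u(1,\cdot)=u(0,0)=0$, every control satisfies
$$
J(X)=-\frac12\E\int_0^1\mu(t,X_t)\Big(\alpha_t-\frac1{\mu(t,X_t)}\Big)^2dt\le0 .
$$
The control that stays at $0$ until time $\kappa$, and then solves the Lipschitz equation $dX_t=dW_t/\mu(t,X_t)$, has reward $-\sqrt\kappa$. So $\vr=0$. An optimal control would then satisfy $\alpha_t=t^{-1/2}$ a.e.\ until the first exit time of $X$ from $(-1,1)$. This time is positive, which contradicts $\langle X\rangle_1<\infty$.
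\endproof

\begin{remark}
The growth of $\hf$ cannot be dropped from (A4) either. Take $\sigma=0$ and $f=1$, so that $L=q/2$ and $H=0$, and let $\Phi(\xr)=\int_0^1|\xr_t|dt$. Then $J(X)\le\E[|X_1|-X_1^2/2]\le1/2$. This bound is approached by $X_t=\E[{\rm sgn}(W_\kappa)|\Fc_t]$ as $\kappa\downarrow0$. Equality would require $\E|X_t|=1$ for a.e.\ $t$, which is impossible near $t=0$.
\end{remark}

\begin{remark}\label{rem:straddle}
In the linear model with $\rho(s)=Cs$, the right-hand side of \eqref{eq:tail} is $O(K^{-1/2})$. This order cannot be improved. Let $\Phi(\xr)=|\xr_1|$, and write any control as $\int_0^\cdot\alpha\,dW$ on an enlarged space. Then
$$J(X)=\E\big[|X_1|-\tfrac12(X_1-W_1)^2\big]\le\E|W_1|+\tfrac12,$$
with equality for $X_1=W_1+{\rm sgn}(W_1)$. For this control, $\alpha_t=1+2(1-t)^{-1/2}n(W_t/\sqrt{1-t})$, where $n$ is the standard Gaussian density. With probability at least $\sqrt\kappa/C$, we have $|W|\le\sqrt\kappa$ on $[1-\kappa,1-\kappa/2]$, and then $\alpha^2>1/(C\kappa)$ on this interval. Taking $2K=1/(C\kappa)$ bounds the left-hand side of \eqref{eq:tail} from below by a multiple of $K^{-1/2}$.
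\end{remark}

\subsection{Regular super-hedges}

As observed in \cite{BT}, taking expectations shows that $\vr$ is an upper bound for the price of sufficiently integrable perfect hedges. We now prove a converse bound in the abstract model.

A \emph{regular super-hedge} is defined as in Definition \ref{def:abstract}, with $V_T\ge\Phi(X)$ in place of $V_T=\Phi(X)$, and with the following restrictions. First, $\alpha:=\bar\sigma(X,\gamma)$ satisfies $1/C\le\alpha\le C$. Second, $\gamma=\gamma_0+\int_0^\cdot e_tdX_t+D$, where $\gamma$ and $e$ are bounded and predictable. Third, $B$ and $D$ are adapted, right-continuous and null at $0$, with total variations bounded by a constant. These restrictions are of the same nature as the admissibility conditions of \cite{BLZ2,BLSZ}.

\begin{proposition}\label{prop:min}
Under Assumption \ref{ass:abstract} and {\rm (A1)--(A3)}, every regular super-hedge satisfies $v_0\ge\vr$. Every regular perfect hedge satisfies $v_0=\vr$.
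\end{proposition}
\proof
For a regular perfect hedge, $\int_0^\cdot YdX$ is a martingale, so $v_0=J(X)\le\vr$. It is therefore enough to prove the first claim.

Any control $X'$ is approximated by the controls $x_0+\int_0^\cdot\1_{\{q'_t\le n\}}dX'_t$, and the rewards converge by dominated convergence. So we only need to show that $J(X')\le v_0$ when $q'$ is bounded. We place such an $X'$ on a product space, independently of $X$, and force $X$ to track $X'$ by a change of measure.

Set $U:=X-X'$. For $k\ge1$, let $\P^k$ have as density the stochastic exponential of $-k\int_0^\cdot U\alpha^{-2}dX$. As $\alpha$ is bounded, $\|X\|^2$ has a finite exponential moment. Conditionally on $X'$, Novikov's criterion thus applies on short intervals, and the density has conditional mean one. Under $\P^k$, the martingale $X'$ keeps its law, $\tilde X:=X+k\int_0^\cdot Udt$ is a martingale, and $\langle\tilde X,X'\rangle=0$. Since $U_t=\int_0^t\exp(-k(t-s))d(\tilde X-X')_s$,
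\begin{equation}\label{eq:OU}
\sup_t\E^k|U_t|^n\le C_nk^{-n/2}\quad(n\ge1),\qquad\E^k\|U\|^4\le C/k .
\end{equation}
The second bound follows from the first by applying It\^o's formula to $U^4$ and dropping the non-positive term $-4kU^4dt$. Integration by parts gives
$$
Y=y_0-B+\int_0^\cdot\gamma dX'+\gamma U-\int_0^\cdot U(e\,d\tilde X+dD)+\int_0^\cdot e(kU^2-\alpha^2)dt .
$$
By \eqref{eq:OU}, $\E^k|Y_t|^2$ is bounded uniformly in $(t,k)$. Two further integrations by parts give
\begin{align*}
\int_0^TYdX&=\int_0^T(Y-\gamma U)dX'+Y_TU_T+\int_0^TUdB-\frac12\int_0^T\gamma\,d(U^2)+\frac12\int_0^T\gamma(q'-\alpha^2)dt,\\
\int_0^T\gamma\,d(U^2)&=\gamma_TU_T^2-\int_0^TU^2(e\,d\tilde X+dD)+\int_0^Te(kU^3-2U\alpha^2)dt .
\end{align*}
The integrals with respect to $X'$ and $\tilde X$ have zero expectation. Hence \eqref{eq:OU} implies that, as $k\to\infty$,
$$
\E^k\int_0^TYdX=\frac12\E^k\int_0^T\gamma(q'-\alpha^2)dt+o(1).
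$$
By Assumption \ref{ass:abstract}, $\gamma=2\partial_qL(X,\alpha^2)$ and $F(X,\gamma)=L(X,\alpha^2)$. The inequality $V_T\ge\Phi(X)$ and the convexity of $L$ then yield
\begin{align*}
\E^k[\Phi(X)]&\le v_0+\E^k\int_0^T\Big(L_t(X,\alpha_t^2)+\frac{\gamma_t}2(q'_t-\alpha_t^2)\Big)dt+o(1)\\
&\le v_0+\E^k\int_0^TL_t(X,q'_t)dt+o(1).
\end{align*}
By (A1) and \eqref{eq:OU}, we can replace $X$ by $X'$ on both sides. Thus $J(X')\le v_0$.
\endproof

The hedge of Theorem \ref{thm:abstract} need not be regular, as Remark \ref{rem:straddle} indicates. Under (A1)--(A4), it nevertheless exists and costs no more than any regular super-hedge.

\begin{thebibliography}{99}\small
\bibitem{AL} F. Abergel and G. Loeper. Pricing and hedging contingent claims with liquidity costs and market impact. SSRN preprint.
\bibitem{BBHK} J. Backhoff-Veraguas, M. Beiglb\"ock, M. Huesmann and S. K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48, 2020.
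\bibitem{Bi} J.-M. Bismut. Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions. \emph{Z. Wahrsch. Verw. Gebiete} 56, 1981.
\bibitem{BLSZ} B. Bouchard, G. Loeper, H. M. Soner and C. Zhou. Second-order stochastic target problems with generalized market impact. \emph{SIAM J. Control Optim.} 57:4125--4149, 2019.
\bibitem{BLZ1} B. Bouchard, G. Loeper and Y. Zou. Almost-sure hedging with permanent price impact. \emph{Finance Stoch.} 20:741--771, 2016.
\bibitem{BLZ2} B. Bouchard, G. Loeper and Y. Zou. Hedging of covered options with linear market impact and gamma constraint. \emph{SIAM J. Control Optim.} 55:3319--3348, 2017.
\bibitem{BT} B. Bouchard and X. Tan. Understanding the dual formulation for the hedging of path-dependent options with price impact. \emph{Ann. Appl. Probab.} 32:1705--1733, 2022. Numbering refers to arXiv:1912.03946.
\bibitem{CF} A. Cellina and A. Ferriero. Existence of Lipschitzian solutions to the classical problem of the calculus of variations in the autonomous case. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20:911--919, 2003.
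\bibitem{CM} P. Cembranos and J. Mendoza. \emph{Banach Spaces of Vector-Valued Functions}. Lecture Notes in Math. 1676, Springer, 1997.
\bibitem{Cl} F. H. Clarke. An indirect method in the calculus of variations. \emph{Trans. Amer. Math. Soc.} 336, 1993.
\bibitem{CL} A. B. Cruzeiro and R. Lassalle. Weak calculus of variations for functionals of laws of semi-martingales. arXiv:1501.05134, 2015.
\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{HL} U. G. Haussmann and J.-P. Lepeltier. On the existence of optimal controls. \emph{SIAM J. Control Optim.} 28, 1990.
\bibitem{IS} D. Itkin and L. S\'anchez-Betancourt. When hedging changes the payoff: option replication with price impact and execution costs. arXiv:2609.36257, 2026.
\bibitem{Ja} J. Jacod. \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Math. 714, Springer, 1979.
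\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.
\bibitem{JY} J. Jacod and M. Yor. \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38, 1977.
\bibitem{Ka} R. L. Karandikar. On the quadratic variation process of a continuous martingale. \emph{Illinois J. Math.} 27, 1983.
\bibitem{Lo} G. Loeper. Option pricing with linear market impact and nonlinear Black--Scholes equations. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{WW} H. von Weizs\"acker and G. Winkler. Integral representation in the set of solutions of a generalized moment problem. \emph{Math. Ann.} 246, 1979.
\end{thebibliography}

\end{document}
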